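# How Much of the Ring Does a Submodule Category See?

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $\Lambda$ be a commutative local uniserial ring of length $n$ with radical $\langle t\rangle$. For $n\ge 7m$ we show that the submodule category $\mathcal S(\Lambda)$ is controlled wild over the ring $\Lambda/\langle t^m\rangle$, with a single control object. For $n\le 6m+5$, and for $n=6m+6$ if the residue field is perfect, we show that the classification of its objects depends on $\Lambda/\langle t^m\rangle$ alone. In particular, for $n\le 12$ there is a bijection between the isomorphism classes in $\mathcal S(\mathbb Z/p^n)$ and in $\mathcal S(\mathbb F_p[T]/T^n)$ which preserves direct sums, types and the lengths of all homomorphism groups. For $n\ge 14$ there is none.

&nbsp;

Let $\Lambda$ be a commutative local uniserial ring of length $n$, with radical generator $t$ and residue field $k$. For $m\ge1$ put $\Lambda_m=\Lambda/\langle t^m\rangle$. The objects of $\mathcal S(\Lambda)$ are the pairs $X=(X_1\subseteq X_0)$ of finitely generated $\Lambda$-modules, and a morphism $X\to Y$ is a linear map $X_0\to Y_0$ sending $X_1$ into $Y_1$. The ring $\mathbb Z/p^n$ gives Birkhoff's problem on subgroups of abelian groups [B], and $k[T]/T^n$ gives the invariant subspaces of nilpotent operators.

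Ringel and Schmidmeier [RS] proved that $\mathcal S(\Lambda)$ is controlled $k$-wild for $n\ge7$. Their statement involves only $k$, and it has been hoped that the two examples have essentially the same representation theory. Gao, Külshammer, Kvamme and Psaroudakis [GKKP] found a type-preserving bijection between the indecomposables for $n\le3$. Schlegel [S] recently solved Birkhoff's problem by constructing a bijection for $n\le6$, using equivalences of factor categories and a computer calculation.

We treat the wild range, and bound the influence of $\Lambda$ from both sides. For $n\ge7m$, the field $k$ in the theorem of [RS] can be replaced by $\Lambda_m$ (Theorem 1). If $k$ is finite, $\Lambda_m$ can then be recovered from numerical data of $\mathcal S(\Lambda)$ (Theorem 2). Our main result, Theorem 3, says that for $n\le 6m+5$, or $n\le 6m+6$ with $k$ perfect, these data depend on nothing beyond $\Lambda_m$. For the two classical examples, only $n=13$ remains undecided.

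Theorem 1 uses the objects of [RS], with $t^m$ in place of $t$. Theorem 3 draws on three earlier ideas. Kussin, Lenzing and Meltzer [KLM] related graded invariant subspaces to the weighted projective line of type $(2,3,n)$. Kahn [K] studied reflexive modules on a surface singularity by restriction to a thickened exceptional curve. Chen and Sun [CS] used Langton's modifications [L] to make such a restriction nearly semistable.

## Controlled Wildness and Matchings

For a factor ring $\Gamma$ of $\Lambda$, let $\operatorname{mod}\Gamma\langle\xi,\eta\rangle$ be the category of finitely generated $\Gamma$-modules, not necessarily free, equipped with two endomorphisms. For an object $I$, let $\langle I\rangle$ be the ideal of maps factoring through a finite direct sum of copies of $I$.

**Definition.** The category $\mathcal S(\Lambda)$ is *controlled $\Gamma$-wild* with control object $I$ if it has a full subcategory $\mathcal B$ containing $I$ such that $\mathcal B/\langle I\rangle$ is $\Lambda$-linearly equivalent to $\operatorname{mod}\Gamma\langle\xi,\eta\rangle$.

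We write $\ell$ for length, and $N[a]$ for the kernel of $a$ on a module $N$. The *type* of $X$ consists of the partitions describing $X_0$, $X_1$ and $X_0/X_1$. Throughout, $\Lambda'$ is a second ring of the same kind as $\Lambda$, with the same length and residue field. Data attached to it carry a prime.

**Definition.** A *matching* is a bijection $X\mapsto X'$ from the isomorphism classes of $\mathcal S(\Lambda)$ to those of $\mathcal S(\Lambda')$ which preserves direct sums and types, and satisfies
$$\ell\operatorname{Hom}(X,Y)=\ell\operatorname{Hom}(X',Y')\qquad\text{for all }X,Y.$$

## The Setting

In this section and the next two, let $n\ge7m$, $s=t^m$ and $\Gamma=\Lambda_m$. Let $J_0$ have generators $e_1,e_2,e_3$ and relations $s^7e_1=s^4e_2=s^2e_3=0$. Define objects $I\subset J$ by
$$J_1=\langle s^3e_1-e_3,\ se_2-e_3\rangle,\qquad I_0=J_0[s^6]=\langle se_1,e_2,e_3\rangle,\qquad I_1=sJ_1.$$
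We also need the submodule $D=\langle s^3e_1,se_2,e_3\rangle=J_1\oplus\Lambda e_3$ of $I_0$. It satisfies
$$J_1\cap sD=I_1,\qquad s^3D=s^6J_0,\qquad s^4D=0.\tag{1}$$

Let $[I,J]$ be the full subcategory of all $X$ with $I^r\subseteq X\subseteq J^r$ for some $r$. A *triple* $(\Gamma^r,V,U)$ consists of submodules $V\subseteq\Gamma^r$ and $U\subseteq\Gamma^r\oplus\Gamma^r$. A morphism of triples is a matrix over $\Gamma$ respecting both submodules.

We have $J_0/I_0\cong\Gamma$, $J_1/I_1\cong\Gamma^2$ and $J_1\subseteq I_0$. So the objects of $[I,J]$ correspond to the triples, by $V=X_0/I_0^r$ and $U=X_1/I_1^r$. We write $X=\Phi(\Gamma^r,V,U)$.

**Proposition 1.** *The assignment $\Phi(\Gamma^r,V,U)\mapsto(\Gamma^r,V,U)$ extends to a full $\Lambda$-linear functor $\Psi$. A map $f$ starting in $\Phi(\Gamma^r,V,U)$ lies in $\langle I\rangle$ if and only if $\Psi(f)$ annihilates $V$ and $U$. Given two objects with the same $r$, the first embeds in the second if and only if some invertible matrix is a morphism from the first triple to the second.*

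## From the Interval to Triples

**Lemma 1.** *Every map $f\colon I\to J$ sends $I$ into $I$, and there is $g\in\Lambda$ with $(f-g)D\subseteq sD$.*

*Proof.* Considering annihilators, we get $f(I_0)\subseteq I_0$ and
$$f(s^3e_1)\in\langle s^3e_1,s^2e_2\rangle,\quad f(se_2)\in\langle s^4e_1,se_2,se_3\rangle,\quad f(e_3)\in\langle s^5e_1,s^2e_2,e_3\rangle.$$
Thus $f$ preserves $D$, and it acts on $D/sD\cong sD/s^2D\cong\Gamma^3$ by a diagonal matrix. By (1) it preserves $I_1$, whose image in $sD/s^2D$ consists of the vectors with coordinate sum zero. Hence the three diagonal entries agree. ∎

*Proof of Proposition 1.* Let $f\colon X\to Y$, where $I^r\subseteq X\subseteq J^r$ and $I^q\subseteq Y\subseteq J^q$. By Lemma 1 there is a matrix $g$ over $\Lambda$, unique modulo $s$, with $(f-g)D^r\subseteq sD^q$. Let $\Psi(f)$ be its class modulo $s$. This is compatible with composition.

Consider $f-g$ as a morphism $X\to J^q$. By (1),
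$$(f-g)X_1\subseteq J_1^q\cap sD^q=I_1^q,\qquad s^6(f-g)X_0\subseteq s^3(f-g)D^r=0.$$
So $f-g$ maps $X$ into $I^q$. Consequently $g$ maps $X$ into $Y$, that is, $\Psi(f)$ is a morphism of triples. Conversely, any lift to $\Lambda$ of a morphism of triples maps $X$ into $Y$. Hence $\Psi$ is full.

By Lemma 1, $f\in\langle I\rangle$ if and only if $f$ maps $X$ into $I^q$. This holds if and only if $g$ does, which means that $\Psi(f)$ annihilates $V$ and $U$.

Finally, $f$ acts on $s^3D^r\cong\Gamma^r$ as $\Psi(f)$. So $\Psi(f)$ is invertible if $f$ is injective and $q=r$. Conversely, a lift of an invertible matrix is invertible. ∎

**Theorem 1.** *If $n\ge7m$, then $\mathcal S(\Lambda)$ is controlled $\Lambda_m$-wild with control object $I$.*

*Proof.* For a module $(V;\xi,\eta)$ let, as in [RS], $U$ be the graph of the endomorphism
$$\gamma(v_1,v_2)=(\xi v_2,\ v_1+\eta v_2)$$
of $V\oplus V$. The ring $\Gamma$ is self-injective, so $V\oplus V$ embeds in some $\Gamma^r$. Let $\mathcal B$ consist of all objects $\Phi(\Gamma^r,V\oplus0,U)$ obtained in this way. The choice $V=0$, $r=1$ gives $I$.

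A morphism between such triples restricts to the modules $V\oplus V$, since these are the first projections of the modules $U$. The restriction commutes with $\gamma$ and respects $V\oplus0$. Since $\gamma(v,0)=(0,v)$, it has the form $g\oplus g$, where $g$ commutes with $\xi$ and $\eta$.

This defines a dense functor $\mathcal B\to\operatorname{mod}\Gamma\langle\xi,\eta\rangle$. It is full by self-injectivity and Proposition 1, and its kernel is $\langle I\rangle$ by Proposition 1. ∎

**Corollary 1.** *If $n\ge7m$, every $\Lambda_m$-algebra $C$ which is finitely generated as a module is the endomorphism ring of an object of $\mathcal S(\Lambda)/\langle I\rangle$. For $\Lambda=\mathbb Z/p^n$, this applies to every finite ring annihilated by $p^m$.*

*Proof.* Let $a_1,\dots,a_l$ generate $C$. On $C^{l+1}$ put
$$\xi(c_1,\dots,c_{l+1})=(0,c_1,\dots,c_l),\qquad \eta(c_1,\dots,c_{l+1})=\Big(c_{l+1}+\sum_{i\le l}c_ia_i,\,0,\dots,0\Big).$$
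A map commuting with $\eta$ preserves the first summand. If it also commutes with $\xi$, it is diagonal with equal entries. The common entry commutes with right multiplication by each $a_i$, so it is a left multiplication. Thus this module has endomorphism ring $C$. ∎

## Recovering the Coefficient Ring

**Theorem 2.** *Let $k$ be finite and $n\ge7m$. If there is a matching between $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$, then $\Lambda_m\cong\Lambda'_m$.*

In this section $I'$, $J'$ and $\Phi'$ are defined over $\Lambda'$ by the formulas above. The image of an object under the matching is called its *partner*.

**Lemma 2.** *Under the assumptions of Theorem 2, a matching preserves and reflects the existence of embeddings, and the partners of $I,J$ are $I',J'$.*

*Proof.* Let $e(X,Z)$ count the maps $X\to Z$ which are surjective on both modules. Let $i(Z,Y)$ count the subobjects of $Y$ isomorphic to $Z$. Factoring maps through their images gives
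$$|\operatorname{Hom}(X,Y)|=\sum_Z e(X,Z)\,i(Z,Y).$$
We use induction on $\ell Z_0+\ell Z_1$. Taking $Y=Z$ shows that $e(-,Z)$ is preserved. Taking $X=Z$ then shows that $i(Z,-)$ is preserved. This proves the first assertion.

An object with cyclic total module is determined by its type. The matching therefore preserves the following two properties of an object $X$, both of which hold for $J$.

* $s^2X_1\subseteq s^3X_0$. Indeed, this says that every linear map $X_0\to\Lambda/s^3$ is a morphism from $X$ to $(s\Lambda/s^3\subseteq\Lambda/s^3)$.
* $X_1[s^3]\not\subseteq tX_0$. Indeed, the morphisms from $(t\Lambda/ts^3\subseteq\Lambda/ts^3)$ to $X$ form a module of length $\ell X_0[t]+\ell(X_1[s^3]\cap tX_0)$.

Let $X$ be the partner of $J$. We compute over $\Lambda'$, omitting primes on $s,t,e_i,D$. We may take $X_0=J_0'$. The modules $X_1$ and $X_0/X_1$ have partitions $(4m,3m)$ and $(5m,m)$.

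The first property and $s^4X_1=0$ give $X_1\subseteq D$. Comparing lengths gives $s^2X_1=s^2D$. Since $D[s^2]\subseteq sD+\Lambda'e_3$, Nakayama's lemma and another length count give $D=X_1\oplus\Lambda'e_3$. Hence
$$X_1=\langle s^3e_1-\alpha e_3,\ se_2-\beta e_3\rangle$$
for some $\alpha,\beta$. By the second property, $\beta$ is a unit. So $X_0/X_1$ is generated by $e_1,e_2$ with relations $s^7e_1$, $s^3e_2$ and $s^3e_1-\alpha\beta^{-1}se_2$. If $\alpha$ were not a unit, this module would map onto $(\Lambda'/st)^2$, which its partition forbids. Rescaling $e_1,e_2$ gives $X\cong J'$.

The partner $Z$ of $I$ may now be taken inside $J'$. Its type forces $Z_0=J_0'[s^6]$, $s^3Z_1=0$ and $Z_1\subseteq sZ_0$. Thus $Z_1\subseteq J_1'[s^3]\cap sJ_0'=I_1'$, with equality by length. ∎

*Proof of Theorem 2.* If $I^r\subseteq X\subseteq J^r$, Lemma 2 gives embeddings $I'^r\to X'\to J'^r$. By Lemma 1 and a length count, the composite has image $I'^r$. So $X'$ belongs to $[I',J']$, with the same $r$.

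Let $v_1,v_2,v_3$ be the standard basis of $\Gamma^3$, and let $U$ be generated by $(v_1,v_2)$ and $(v_2,v_3)$. The only matrices preserving $U$ are the scalars. By Proposition 1, the embedding relation among the objects $X_V=\Phi(\Gamma^3,V,U)$ is therefore the inclusion relation among the submodules $V$.

The partner of $X_{\Gamma^3}$ has the form $\Phi'(\Gamma'^3,\Gamma'^3,U')$. The partner of $X_V$ embeds in it. By Proposition 1 and lengths, it is isomorphic to $\Phi'(\Gamma'^3,\theta V,U')$ for some submodule $\theta V$.

The map $\theta$ is injective. Exchanging the two rings shows that $\Gamma^3$ and $\Gamma'^3$ have the same finite number of submodules, so $\theta$ is bijective. The objects $\Phi'(\Gamma'^3,V',U')$ are thus pairwise non-isomorphic. Hence an invertible matrix preserving $U'$ fixes every $V'$, and their embedding relation is inclusion as well. It follows that $\theta$ is an isomorphism of submodule lattices.

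We finish with the classical construction of von Staudt and von Neumann. The $\theta(\Gamma v_i)$ decompose $\Gamma'^3$, so they are generated by a basis $v_i'$. The complements of $\Gamma v_j$ in $\Gamma v_i+\Gamma v_j$ are the submodules $C_{ij}(a)=\Gamma(v_i-av_j)$. Thus $\theta$ induces bijections $\theta_{ij}\colon\Gamma\to\Gamma'$. Since $C_{1j}(1)$ is also complementary to $\Gamma v_1$, we can rescale so that $\theta_{12}(1)=\theta_{13}(1)=1$. For distinct $i,j,l$ we have
$$C_{il}(ab)=(C_{ij}(a)+C_{jl}(b))\cap(\Gamma v_i+\Gamma v_l).$$
So all the $\theta_{ij}$ coincide and are multiplicative. They are additive because
$$C_{12}(a+b)=\Big(C_{32}(a)+\big((C_{12}(b)+\Gamma v_3)\cap(C_{13}(1)+\Gamma v_2)\big)\Big)\cap(\Gamma v_1+\Gamma v_2).\qquad∎$$

## From $\mathcal S(\Lambda)$ to Cohen–Macaulay Modules

From now on $n$ is arbitrary. By Cohen's structure theory (see [H]), $\Lambda=R/\pi^n$ for a complete discrete valuation ring $R$, with a uniformizer $\pi$ lifting $t$. Put
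$$A=R[[x,y]]/(x^2+y^3-\pi^n).$$
Grade $A$ by $G=\mathbb Z/2\times\mathbb Z/3$, with $\deg x=(1,0)$ and $\deg y=(0,1)$. Let $\operatorname{CM}A$ be the Krull–Schmidt category of graded maximal Cohen–Macaulay modules and maps of degree zero.

We identify $\mathcal S(\Lambda)$ with the finitely generated graded $A$-modules concentrated in degrees $(0,0)$ and $(0,1)$ for which $y$ maps the first component injectively to the second. For $M\in\operatorname{CM}A$, let $M^\circ$ be the submodule generated by the other four components, and put $\overline M=M/M^\circ$. The next result is an analogue over $R$ of the correspondence in [KLM].

**Proposition 2.** *The module $M^\circ$ has projective dimension at most one, and $M$ is locally free on the punctured spectrum. The functor $M\mapsto\overline M$ is full and dense onto $\mathcal S(\Lambda)$. It kills four of the modules $A(g)$, and induces a bijection from the other indecomposables to the indecomposables of $\mathcal S(\Lambda)$.*

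*Proof.* Write $M=M^0\oplus M^1$ according to the $\mathbb Z/2$-degree. Both parts are free over $R[[y]]$, so $AM^1=M^1\oplus xM^1$ is free over $A$.

The quotient $P=M/AM^1$ is a summand of $M/xM$. It is therefore a $\mathbb Z/3$-graded module over $A/x=R[y]/(y^3-\pi^n)$ which is free over $R$. Its submodule $P_2\oplus yP_2\oplus y^2P_2=M^\circ/AM^1$ is free over $A/x$. This gives the bound on the projective dimension, and shows that
$$\overline M=\big(y\colon P_0/yP_2\to P_1/y^2P_2\big)$$
belongs to $\mathcal S(\Lambda)$. On the punctured spectrum $M$ agrees with $M^\circ$, so it is locally free by the Auslander–Buchsbaum formula.

Since $A$ is Gorenstein, $\operatorname{Ext}^1_A(M,N^\circ)=0$ for $M,N\in\operatorname{CM}A$. Hence $\operatorname{Hom}(M,N)$ maps onto $\operatorname{Hom}(M,\overline N)=\operatorname{Hom}(\overline M,\overline N)$.

Given $X$, choose a finitely generated free $R$-module $P_1$ mapping onto $X_0$. Let $P_2\subseteq P_0$ be the preimages of $0\subseteq X_1$. Let $y$ act by the inclusions $P_2\to P_0\to P_1$ and by $\pi^n\colon P_1\to P_2$. Take a graded free resolution $0\to M^1\xrightarrow{\varphi}M^0\to P\to0$ over $R[[y]]$. As in [E], there is $\psi$ with $\varphi\psi=\pi^n-y^3$ and $\psi\varphi=\pi^n-y^3$. Letting $x$ act by $\varphi$ and $\psi$ gives $M$ with $\overline M=X$.

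If $\overline M=0$, then $M=M^\circ$ is free and generated in the four other degrees. The last assertion now follows from fullness, since indecomposables have local endomorphism rings. ∎

## Balanced Models

Let $b$ be a positive multiple of $6$, and put $\varepsilon=1/b$. We use gradings by $G\times\varepsilon\mathbb Z$, and call $d$ the *weight* of the degree $h=(g,d)$. Shifts are defined by $P(h)_{h'}=P_{h+h'}$, and $P(d)$ means the shift by $(0,d)$.

Let $\mathfrak a_d\subseteq A$ be the ideal generated by the monomials $\pi^ix^jy^l$ with $i+jn/2+ln/3\ge d$. Form the Rees ring
$$\mathcal A=\bigoplus_{d\in\varepsilon\mathbb Z}\mathfrak a_dT^d.$$
It is generated over $A$ by $u=T^{-\varepsilon}$, $z=\pi T$, $xT^{n/2}$ and $yT^{n/3}$. We denote the last two elements again by $x$ and $y$. With $f=x^2+y^3-z^n$ we have
$$\mathcal A[u^{-1}]=A[T^{\pm\varepsilon}],\qquad \mathcal A/u=S:=k[x,y,z]/(f).$$
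Since $u$ is not a zero divisor, induction on $c$ gives
$$\mathcal A/u^c=R[u,x,y,z]/(f,\ u^bz-\pi,\ u^c).\tag{2}$$
Completeness of $A$ gives $\mathcal A_h=\varprojlim_c(\mathcal A/u^c)_h$.

A *sheaf* over one of these rings is a finitely generated graded module $P$, taken modulo the modules annihilated by a power of $(x,y)$. Equivalently, it consists of the two *charts* $P_x,P_y$ and their gluing over $P_{xy}$. It is a *bundle* if both charts are projective. The graded modules $H^0(P)$ and $H^1(P)$ are the kernel and cokernel of $P_x\oplus P_y\to P_{xy}$.

The sheaves over $S$ form a finite product of copies of the category of coherent sheaves on the weighted projective line of type $(2,3,n)$. There is one copy for each coset of the group generated by the degrees of $x,y,z$. We use the following standard facts ([GL]; see [HIMO] for arbitrary base fields).

1. Cohomology is finite-dimensional in each degree. Subsheaves of bundles are bundles. The $S(h)$ generate the Grothendieck group $K_0$, which carries the Euler form $\langle-,-\rangle=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$.
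2. Normalize slopes so that $S$ has slope $0$ and a shift of weight $d$ adds $d$. A bundle of rank $r$ then has slope in $(\varepsilon/r)\mathbb Z$. Bundles have Harder–Narasimhan filtrations. There are no nonzero maps from a semistable bundle to one of smaller slope. The semistable bundles of a given slope form an exact abelian subcategory whose objects have finite length.
3. (Serre duality.) There is a degree $\omega$ of weight
$$w=n-\tfrac n2-\tfrac n3-1=\tfrac n6-1$$
such that the pairing $H^1(E)_h\times H^0(E^*)_{\omega-h}\to H^1(S)_\omega\cong k$ is perfect for every bundle $E$.

*For every sheaf over $\mathcal A$, the module $H^1$ vanishes in large weights.* By right exactness it suffices to check this for $\mathcal A$. A fraction $a/x^iy^j$ of weight $>w$ with $i,j\ge1$ has a numerator of weight $>n-1$, and such a numerator lies in $(x,y)\mathcal A$. Induction on $i+j$ shows that the class of the fraction is zero.

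A *model* of $M\in\operatorname{CM}A$ is a bundle $\mathcal E$ over $\mathcal A$ with an identification of sheaves $\mathcal E[u^{-1}]=M[T^{\pm\varepsilon}]$. A sheaf with such an identification is a bundle as soon as it has no $u$-torsion and $\mathcal E/u$ is a bundle. This follows from the local flatness criterion at primes containing $u$, and from Proposition 2 at the others.

In particular, *the double dual of any finitely generated graded $\mathcal A$-module $P$ is a model.* Indeed, $P^{**}/u$ embeds in $\operatorname{Hom}_{\mathcal A}(P^*,S)$, hence in a free $S$-module, and reflexive $A$-modules are maximal Cohen–Macaulay. Taking $P=M\otimes_A\mathcal A$ shows that every $M$ has a model.

**Definition.** A bundle $\mathcal E$ over $\mathcal A$ or $\mathcal A/u^c$ is *balanced* if its reduction $E=\mathcal E/u$ is semistable of slope $0$.

Replacing $b$ by $qb$ adjoins a $q$-th root of $u$. This base change preserves models and their reductions.

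**Lemma 3.** *Every $M\in\operatorname{CM}A$ has a balanced model when $b$ is sufficiently divisible.*

*Proof.* Take a model $\mathcal E$ of rank $r>0$. Let $0=E_0\subset\dots\subset E_l=E$ be the Harder–Narasimhan filtration, with slopes $\mu_1>\dots>\mu_l$. Let $\mathcal E_i\subseteq\mathcal E$ be the preimage of $E_i$.

The first step follows [L] and [CS]. The exact sequence
$$0\to(E/E_1)(\varepsilon)\to\mathcal E_1/u\to E_1\to0$$
shows that $\mathcal E_1$ is again a model. If $\mu_1-\mu_l\ge\varepsilon$, the Harder–Narasimhan slopes of its reduction lie in $[\mu_l+\varepsilon,\ \mu_1+\varepsilon)$. So the difference of the extreme slopes has decreased. This difference lies in $(\varepsilon/r!)\mathbb Z$. After finitely many steps we may therefore assume $\mu_1-\mu_l<\varepsilon$.

Now put $q=r!$ and adjoin $v$ with $v^q=u$. The numbers $c_i=q(\mu_1-\mu_i)/\varepsilon$ are integers with $0=c_1<\dots<c_l<q$. Let $i(j)$ be the largest $i$ with $c_i\le j$, and put
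$$\mathcal E^+=\bigoplus_{j=0}^{q-1}v^j\mathcal E_{i(j)}\ \subseteq\ \mathcal E\otimes\mathcal A[v].$$
This is stable under $v$ because $u\mathcal E\subseteq\mathcal E_1$. Its reduction is
$$\mathcal E^+/v=\bigoplus_i(E_i/E_{i-1})(\mu_1-\mu_i),$$
which is semistable of slope $\mu_1$. Thus $\mathcal E^+(-\mu_1)$ is a balanced model of $M$. ∎

## Truncation

**Lemma 4.** *Let $\mathcal E,\mathcal F$ be balanced models of $M,N$, and let $\mathcal H=\mathcal E^*\otimes\mathcal F$.*

(a) *$H^0(\mathcal H)_{(0,0)}=\operatorname{Hom}(M,N)$. In particular, for given $b$ a balanced model is unique up to isomorphism.*

(b) *The map $H^0(\mathcal H)\to H^0(\mathcal H/u^c)$ is surjective in every weight $d$ with $d+c\varepsilon>w$.*

*Proof.* By facts 2 and 3, $H^0(\mathcal H/u)$ vanishes in weights $<0$, and $H^1(\mathcal H/u)$ vanishes in weights $>w$. Consider the sequences
$$0\to\mathcal H(c\varepsilon)\xrightarrow{u^c}\mathcal H\to\mathcal H/u^c\to0.$$
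For $c=1$ we see that $u\colon H^0(\mathcal H)_{(0,d+\varepsilon)}\to H^0(\mathcal H)_{(0,d)}$ is bijective when $d<0$. Hence $H^0(\mathcal H)_{(0,0)}$ is unchanged by inverting $u$. It then equals $\operatorname{Hom}(M,N)$, since the full $A$-module of homomorphisms from $M$ to $N$ has depth two. This proves (a).

Likewise, $u\colon H^1(\mathcal H)_{(g,d+\varepsilon)}\to H^1(\mathcal H)_{(g,d)}$ is surjective when $d>w$. Descending from large weights, we find that $H^1(\mathcal H)$ vanishes in all weights $>w$. The sequence for general $c$ now gives (b). ∎

**Proposition 3.** *Let $c\ge1$ and $c\varepsilon>w$. Then $\mathcal E\mapsto\mathcal E/u^c$ is a bijection from the isomorphism classes of balanced models to those of balanced bundles over $\mathcal A/u^c$.*

*Proof.* By Lemma 4(b), an isomorphism of truncations lifts, and so does its inverse. Each composite of the lifts is the identity modulo $u$. Its determinant lies in $A$ by Lemma 4(a) and has residue $1$, so it is a unit. This proves injectivity.

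Graded projective modules, and isomorphisms between them, lift along nilpotent ideals. As there are only two charts, a bundle $\mathcal E_c$ over $\mathcal A/u^c$ extends to a compatible system of bundles $\mathcal E_i$ over the rings $\mathcal A/u^i$.

Their reduction $E$ is generated by finitely many sections, whose weights can be made arbitrarily large by multiplying with powers of $x$ and $y$. Since $H^1(E)$ vanishes in large weights, such sections lift successively to all $\mathcal E_i$. We obtain a graded free $\mathcal A$-module $\mathcal P_0$ and compatible surjections $\mathcal P_0/u^i\to\mathcal E_i$. Their kernels again form a compatible system of bundles. Repeating the argument gives compatible presentations
$$\mathcal P_1/u^i\to\mathcal P_0/u^i\to\mathcal E_i\to0.$$
The matrices converge to a matrix over $\mathcal A$. Its cokernel $P$ satisfies $P/u^i=\mathcal E_i$ as sheaves. By the local flatness criterion, $P$ is free at every prime of either chart which contains $u$. Thus $P^{**}$ has the same truncations as $P$, and it is the required model. ∎

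In the notation of Lemma 4, for $d\ge0$ multiplication by $u^{bd}$ embeds $H^0(\mathcal H)_{(0,d)}$ in $\operatorname{Hom}(M,N)$. Let $\lambda_d(M,N)$ be the length of the quotient. Then
$$\lambda_d(M,N)=\sum_{0\le e<d}\dim_k\operatorname{Im}\big(H^0(\mathcal H)_{(0,e)}\to H^0(\mathcal H/u)_{(0,e)}\big).\tag{3}$$

The ring $S$ is the same for $\Lambda$ and $\Lambda'$. Call a bijection $M\mapsto M'$ between the isomorphism classes of $\operatorname{CM}A$ and $\operatorname{CM}A'$ *good* if

* it preserves direct sums and sends $A(g)$ to $A'(g)$ for all $g\in G$;
* for any $M,N$ and sufficiently divisible $b$, the balanced models of $M$ and $M'$ have isomorphic reductions, and $\lambda_d(M,N)=\lambda_d(M',N')$ for all $d$.

## Returning to $\mathcal S(\Lambda)$

**Proposition 4.** *A good bijection induces a matching $\overline M\mapsto\overline{M'}$.*

*Proof.* By Proposition 2 we get a bijection which preserves direct sums. Fix $M,N$ and a sufficiently divisible $b$. All weights $d$ below are large.

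*Lengths of the components.* For $h=(g,d)$ put $\lambda_N(h)=\lambda_d(A(-g),N)$. For a function $\phi$ of $h$ put
$$\nabla\phi(h)=\phi(h)-\phi(h-\deg x)-\phi(h-\deg y)+\phi(h-\deg xy).$$
The Koszul complex of $x,y$ is exact on every sheaf. On the balanced model $\mathcal F$ of $N$, it therefore stays exact after taking $H^0$ in large weights. On $N$ it resolves $N/(x,y)N$. Comparing the two complexes gives
$$\nabla\lambda_N(h)=\ell\,(N/(x,y)N)_g.\tag{4}$$
For $Y=\overline N$, the components of $N/(x,y)N$ in degrees $(0,0)$ and $(0,1)$ are $Y_1$ and $Y_0/Y_1$. Hence $\ell\,\overline N_g=\ell\,\overline{N'}_g$ for every $g$.

*Lengths of homomorphism groups.* Proposition 2 gives an exact sequence
$$0\to Q_1\to Q_0\to N\to\overline N\to0$$
with $Q_0,Q_1$ graded free. It stays exact under $\operatorname{Hom}(M,-)$. Multiply homogeneous bases of the $Q_i\otimes\mathcal A$ by suitable powers of $u$. This gives free submodules $\mathcal Q_i\subseteq Q_i\otimes\mathcal A$ and a complex $\mathcal Q_1\to\mathcal Q_0\to\mathcal F$ which yields $Q_1\to Q_0\to N$ after inverting $u$.

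The homology sheaves of this complex, and the quotients $(Q_i\otimes\mathcal A)/\mathcal Q_i$, are annihilated by a power of $u$. Any such sheaf $\mathcal T$ has a class in $K_0$, obtained from its $u$-adic filtration. Let $\mathcal E$ be the balanced model of $M$, with reduction $E$. Vanishing of $H^1$ in large weights gives
$$\ell\,H^0(\mathcal E^*\otimes\mathcal T)_{(0,d)}=\langle E,[\mathcal T](d)\rangle.$$
Apply $H^0(\mathcal E^*\otimes-)_{(0,d)}$ to our complex. The result is a subcomplex of finite colength in $\operatorname{Hom}(M,Q_1)\to\operatorname{Hom}(M,Q_0)\to\operatorname{Hom}(M,N)$. Taking Euler characteristics yields
$$\ell\operatorname{Hom}(M,\overline N)=\lambda_d(M,N)-\lambda_d(M,Q_0)+\lambda_d(M,Q_1)+\langle E,\tau(d)\rangle,$$
with a class $\tau\in K_0$ independent of $M$.

Subtract the corresponding formula for $M',N'$. Since the bijection is good, we obtain
$$\ell\operatorname{Hom}(M,\overline N)-\ell\operatorname{Hom}(M',\overline{N'})=\sum_{j\in G}c_j\lambda_d(M,A(j))+\langle E,\sigma(d)\rangle,\tag{5}$$
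where the integers $c_j$ and the class $\sigma\in K_0$ are independent of $M$.

For $M=A(-g)$ the left side vanishes, by the first step. Thus
$$\sum_jc_j\lambda_{A(j)}(h)+\langle S,\sigma(h)\rangle=0$$
for all $h=(g,d)$ of large weight. Apply $\nabla$. It kills the last term, by exactness of the Koszul complex on sheaves. By (4) and $A/(x,y)=\Lambda$, what remains is $nc_{-g}=0$. So all $c_j$ vanish, and $\langle S,\sigma(h)\rangle=0$ in large weights.

Since the shifts of $S$ generate $K_0$, also $\langle E,\sigma(d)\rangle=0$ for large $d$. Hence both sides of (5) vanish for every $M$. As $\operatorname{Hom}(M,\overline N)=\operatorname{Hom}(\overline M,\overline N)$, the lengths of homomorphism groups are preserved.

*Types.* The objects $P_i=(0\subseteq\Lambda_i)$ and $P^i=(\Lambda_i\subseteq\Lambda_i)$ are the only indecomposables with their respective component lengths. So they correspond to their analogues over $\Lambda'$. The modules
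$$\operatorname{Hom}(P_i,Y)=Y_0[t^i],\qquad \operatorname{Hom}(P^i,Y)=Y_1[t^i],\qquad \operatorname{Hom}(Y,P_i)=\operatorname{Hom}(Y_0/Y_1,\Lambda_i)$$
have lengths which determine the type of $Y$. ∎

## Conclusion

**Theorem 3.** *Suppose that $\Lambda_m\cong\Lambda'_m$, and that either $n\le6m+5$, or $n=6m+6$ and $k$ is perfect. Then there is a matching between $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$.*

*Proof for $n\le6m+5$.* Identify $\Lambda_m$ with $\Lambda_m'$, and choose $t'$ so that $t$ and $t'$ have the same class. Put $c=bm$. In (2) we have $\pi^m=u^cz^m=0$. Hence $\mathcal A/u^c=\mathcal A'/u^c$, compatibly with enlarging $b$. Moreover $c\varepsilon=m>w$.

Given $M$, choose a balanced model by Lemma 3. By Proposition 3, its truncation is also the truncation of a balanced model of a unique $M'$. By Lemma 4(a), and since truncation commutes with base change, $M'$ depends neither on the model nor on $b$. The construction is symmetric, so it is a bijection.

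It preserves direct sums, reductions and the modules $A(g)$. By Lemma 4(b), each image in (3) is already the image of $H^0(\mathcal H/u^c)_{(0,e)}$. So the bijection is good, and Proposition 4 applies. ∎

The case $n=6m+6$ is proved in the last section. Theorems 2 and 3 together give the following.

**Corollary 2.** *Let $k$ be finite and $7m\le n\le6m+6$. A matching exists if and only if $\Lambda_m\cong\Lambda_m'$.*

**Corollary 3.** *For every prime $p$, there is a matching between $\mathcal S(\mathbb Z/p^n)$ and $\mathcal S(\mathbb F_p[T]/T^n)$ if $n\le12$, and there is none if $n\ge14$.*

For example, take a finite abelian group of exponent dividing $p^{12}$ and a nilpotent operator over $\mathbb F_p$ with the same partition. Up to automorphisms, the group has exactly as many subgroups of each type and cotype as the operator has invariant subspaces. We do not know whether a matching exists for $n=13$.

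## Perfect Residue Fields

It remains to prove Theorem 3 for $n=6m+6$, so that $w=m$. If $k$ has characteristic zero, both rings are $k[T]/T^n$. So let $k$ be perfect of characteristic $p$, with ring of Witt vectors $W$. Both rings are canonically $W$-algebras, compatibly with the identification $\Lambda_m=\Lambda_m'$. We choose $t'$ as before.

Write $p=\varphi(t)$ in $\Lambda_{m+1}$, where $\varphi$ is a polynomial over $W$ without constant term. Then $p=\varphi(t')+at'^m$ in $\Lambda'_{m+1}$ for some $a\in W$. By a length count, these relations together with $t^{m+1}=0$ and $t'^{m+1}=0$ present the two $W$-algebras. So (2) gives
$$\begin{aligned}
B&:=\mathcal A/u^{bm+1}=W[u,x,y,z]/\big(f,\ u^{bm+1},\ p-\varphi(u^bz)\big),\\
B'&:=\mathcal A'/u^{bm+1}=W[u,x,y,z]/\big(f,\ u^{bm+1},\ p-\varphi(u^bz)-au^{bm}z^m\big).
\end{aligned}$$
Both are extensions of $B_0=\mathcal A/u^{bm}$ by the square-zero ideal $S(m)$. Their difference is measured by
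$$\widetilde S=W[e,x,y,z]/(f,\ e^2,\ p-aez^m),\qquad \deg e=(0,-m).$$
This is an extension of $S$ by $e\widetilde S\cong S(m)$, because $e$ is not a zero divisor modulo $(f,\ p-aez^m)$.

Indeed, $B'$ is the Baer sum
$$(B\times_S\widetilde S)\big/\{(i,-i):i\in S(m)\}.\tag{6}$$
To see this, note that the elements $(u,0),(x,x),(y,y),(z,z)$ satisfy the relations of $B'$. The resulting map is the identity on $S(m)$ and on $B_0$, so it is an isomorphism.

With two charts, the lifting theory for these extensions is elementary. Every bundle lifts, and all its lifts arise from one of them by changing the gluing by $1+\eta$, where $\eta\colon E_{xy}\to E(m)_{xy}$. Given lifts of two bundles, a morphism between the bundles lifts on each chart. The difference of the two local lifts defines an *obstruction* in $\operatorname{Ext}^1(E,F(m))$, which vanishes exactly when the morphism lifts globally.

**Lemma 5.** *The semistable bundles $E$ of slope $0$ over $S$ have lifts $\widetilde E$ over $\widetilde S$ such that every morphism $E\to F$ lifts to a morphism $\widetilde E\to\widetilde F$. For $g\in G$ we may lift $S(g)$ to $\widetilde S(g)$.*

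*Proof.* First let $E$ be stable, and take any lift. The obstruction is a derivation $\operatorname{End}E\to\operatorname{Ext}^1(E,E(m))$. It vanishes on $k$, since scalars lift to $W$. The division algebra $\operatorname{End}E$ is separable over the perfect field $k$, so the derivation is inner. A change of gluing therefore makes it zero. For $S(g)$ no change is needed.

Fix such a lift for each isomorphism class of stable bundles, and take direct sums. This settles the lemma for semisimple objects.

In general, let $(E_i)$ be the socle filtration of $E$ in the category of semistable bundles of slope $0$. It splits on each chart, so the gluing is block triangular. Lift it to a block triangular gluing whose diagonal blocks are those of the chosen lifts of the $E_i/E_{i-1}$. This defines $\widetilde E$.

A morphism $E\to F$ respects the socle filtrations, and the induced maps on the factors lift globally. Choose triangular local lifts with these diagonal blocks. Their difference $\eta$ maps $E_i$ into $F_{i-1}(m)$ over the overlap of the charts.

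By Serre duality, the class of $\eta$ vanishes if $\operatorname{tr}(\beta\eta)=0$ for every morphism $\beta\colon F(m)\to E(\omega)$. Since $w=m$, the bundles $F(m)$ and $E(\omega)$ are semistable of the same slope. So $\beta$ also respects the socle filtrations. Thus $\beta\eta$ is strictly triangular, and its trace is zero. ∎

The rings $S$ and $\widetilde S$ do not depend on $b$. By grading with $G\times\mathbb Q$, we make the choices of Lemma 5 for all $b$ at once.

*Proof of Theorem 3 for $n=6m+6$.* To a balanced bundle $\mathcal E$ over $B$, with reduction $E$, attach
$$\mathcal E'=(\mathcal E\times_E\widetilde E)\big/\{(i,-i):i\in E(m)\}.$$
On each chart, $\mathcal E$ and $\widetilde E$ can be described by idempotent matrices with the same reduction over $S$. By (6), $\mathcal E'$ is therefore a bundle over $B'$, and it has the same truncation to $B_0$ as $\mathcal E$.

Changing the gluing of $\mathcal E$ by $1+\eta$ changes that of $\mathcal E'$ by $1+\eta$. So every balanced bundle over $B'$ arises in this way.

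Consider a morphism between the truncations of $\mathcal E$ and $\mathcal F$ to $B_0$. Its obstruction over $B'$ is the sum of its obstruction over $B$ and the obstruction of its reduction over $\widetilde S$. The second summand is zero by Lemma 5. Hence *the same morphisms lift to $B$ and to $B'$.* It follows that $\mathcal E\mapsto\mathcal E'$ is a bijection on isomorphism classes and preserves direct sums. By construction, it commutes with enlarging $b$ and sends $B(g)$ to $B'(g)$.

Lemma 3 and Proposition 3, with $c=bm+1$, turn this into a bijection $M\mapsto M'$. By Lemma 4(b), the terms of (3) in positive weight are determined over $B_0$. The term in weight zero is determined by the morphisms over $B_0$ which lift to $B$, and these are the ones which lift to $B'$. So the bijection is good, and Proposition 4 gives a matching. ∎
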